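\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\JLD}{\mathrm{JLD}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\seq}[2]{\langle #1;\,#2\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sacks}{\mathbb{S}}

\begin{document}
\title{The possible lengths of joint Laver sequences}
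\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a supercompact cardinal $\kappa$, we show that the least length
for which there is no $\theta$-supercompactness joint Laver sequence can be any
cardinal $\lambda$, regular or singular, with $\theta^{<\kappa}=\theta<\lambda\leq2^\kappa$.
The value of $2^\kappa$ can be prescribed, and $\kappa$ carries the maximal
number of normal measures. We also separate joint from almost-joint sequences.
Finally, every measurable cardinal can be forced to have no Laver function at
all, while carrying either exactly one normal measure or the maximal number.
This answers two questions of Habi\v{c} and one of Hamkins.
\end{abstract}

\maketitle

\section{Introduction}

A Laver function for a large cardinal $\kappa$ is a function
$\ell\colon\kappa\to V_\kappa$ for which $j(\ell)(\kappa)$ can be made equal to any
given target by a suitable choice of the elementary embedding $j$.
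Laver~\cite{Laver} constructed such functions for supercompact cardinals, and
Hamkins~\cite{HamkinsDiamond} studied them across the large cardinal hierarchy.
Habi\v{c}~\cite{Habic} called a sequence of Laver functions \emph{joint} if
any sequence of targets is guessed by one and the same embedding. He showed
that a $\theta$-supercompactness Laver function gives a joint sequence of length
$\min\{\theta,2^\kappa\}$, and that no joint sequence has more than $2^\kappa$
members. So when $\theta<2^\kappa$, the least length for which there is no joint
sequence is either $1$ or a cardinal $\lambda$ with $\theta<\lambda\leq(2^\kappa)^+$.

Habi\v{c} realized some of these values. Using the method of Apter, Cummings and
Hamkins~\cite{ACH}, he obtained models in which the first failure occurs at a
regular cardinal $\lambda=2^\kappa$. Using the forcing of Friedman and
Magidor~\cite{FM} over an extender model, he obtained a measurable $\kappa$ with
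first failure at $\kappa^+$ and $2^\kappa=\kappa^{++}$. In each of these models the
sequence fails to exist because there are fewer than $2^\lambda$ measures, and he
asked whether having enough measures always produces a joint sequence.

In this paper we realize the whole interval, by arguments that do not count
measures. Section~\ref{sec:defs} fixes terminology. In Section~\ref{sec:lengths}
we start from a supercompact cardinal and place the first failure at any
cardinal $\lambda$ with $\theta<\lambda\leq2^\kappa$, singular cardinals included, in a
model with $2^{2^\kappa}$ normal measures and a prescribed value of $2^\kappa$
(Theorem~\ref{thm:main}). We also show that joint sequences of all lengths
below $\lambda$ need not yield an almost-joint sequence of length $\lambda$
(Theorem~\ref{thm:almost}), answering another question from~\cite{Habic}.

Section~\ref{sec:none} deals with the value $1$. We show that every measurable
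cardinal can be forced to carry $2^{2^\kappa}$ normal measures and no Laver
function, and that it can also be forced to carry exactly one normal measure
(Theorem~\ref{thm:none}). The first statement completes the negative answer to
Habi\v{c}'s question about measures. Either statement answers Question~54
of~\cite{HamkinsDiamond}, which asks whether one can always force the measurable
Laver diamond to fail. The closest earlier results on the number of measures are
these. Over an arbitrary ground model one can reduce it to $\kappa^+$~\cite{ACH};
over $L[U]$ one can obtain any number up to $\kappa^{++}$~\cite{FM}; and Kaplan~\cite{Kaplan}
gives each ground model measure a prescribed number of extensions. The
applications of Kaplan's method in~\cite{AKP} assume that the ground model has a
unique normal measure of Mitchell order $0$. We assume nothing about the ground
model.

One case is left open: the value $1$ when $\theta>\kappa$ (Question~\ref{q:theta}).
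We have also not tried to optimize the large cardinal hypothesis in
Section~\ref{sec:lengths}.

\section{Jointness and measures}
\label{sec:defs}

Throughout, $\kappa\leq\theta=\theta^{<\kappa}$. Measures on $\kappa$ are always normal,
and measures on $\pow_\kappa(\theta)$ are normal and fine. Stronger forcing
conditions are smaller. We use the standard theory of iterated forcing and
lifted embeddings as presented in~\cite{Cummings}.

\begin{definition}[\cite{Habic}]
A family $\seq{\ell_i}{i\in I}$ of functions $\kappa\to V_\kappa$ is
\emph{$\theta$-joint} if for every family $\seq{a_i}{i\in I}$ of elements of
$H_{\theta^+}$ there is a $\theta$-supercompactness embedding $j$ with critical
point $\kappa$ such that $j(\ell_i)(\kappa)=a_i$ for all $i\in I$. We write
$\JLD^\theta_{\kappa,\lambda}$ if there is a $\theta$-joint sequence of length
$\lambda$. We write $\JLD^\theta_{\kappa,<\lambda}$ if there is an \emph{almost-joint}
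sequence of length $\lambda$, that is, one whose proper initial segments are all
$\theta$-joint.
\end{definition}

The measurable case is $\theta=\kappa$, and $\JLD^\theta_{\kappa,1}$ says that there
is a Laver function.

Guessing can be expressed in terms of measures. Given $a\in H_{\theta^+}$, fix
$D\subseteq\theta$ and a relation $E$ with $(D,E)\cong(\trcl\{a\},\in)$, and let
\[
S(\ell,a)=\{\sigma\in\pow_\kappa(\theta): \sigma\cap\kappa\in\kappa\text{ and }
(D\cap\sigma,E)\cong(\trcl\{\ell(\sigma\cap\kappa)\},\in)\}.
\]
If $j$ has critical point $\kappa$, $j(\kappa)>\theta$, and $j[\theta]$ is in the target
model, then $j(\ell)(\kappa)=a$ if and only if $j[\theta]\in j(S(\ell,a))$. So a family is
$\theta$-joint exactly when, for any targets, one measure on $\pow_\kappa(\theta)$
contains all the sets $S(\ell_i,a_i)$. A forcing that adds no $\theta$-sequences of
ordinals changes neither $H_{\theta^+}$ nor these sets, and it preserves all
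measures on $\kappa$ and on $\pow_\kappa(\theta)$.

Our negative results already apply to the targets $0$ and $1$.

\begin{definition}
A family $\seq{X_i}{i\in I}$ of subsets of $\kappa$ is \emph{shattered} if for every
$a\subseteq I$ there is a measure $U$ on $\kappa$ with $a=\{i\in I: X_i\in U\}$.
\end{definition}

If $\seq{\ell_i}{i\in I}$ is $\theta$-joint for some $\theta$, then the sets
$\{\xi:\ell_i(\xi)=1\}$ form a shattered family, so $\kappa$ carries at least
$2^{|I|}$ measures.

We shall need three known results.

\begin{fact}[Hamkins~\cite{HamkinsApprox}]
\label{fact:gap}
Let $\bar V$ be an extension of $V$ by $\Add(\omega,1)*\dot\QQ$, where $\dot\QQ$ is
forced to be countably closed. Let $U\in\bar V$ be a measure on $\kappa$ with
ultrapower embedding $j$, and put $M=\bigcup_\alpha j(V_\alpha)$. Then $M\subseteq V$,
$\pow(\kappa)^M=\pow(\kappa)^V$, and $j\rest x\in V$ for all $x\in V$. In particular
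$U\cap V$ is a measure of $V$.
\end{fact}

If $c$ is the Cohen real, then $U\cap V$ generates a measure in $V[c]$ by the
L\'evy--Solovay theorem. Thus $U\cap V[c]\in V[c]$. If $\dot\QQ$ adds no subsets of
$\kappa$, it follows that $U\in V[c]$.

\begin{fact}[Easton's lemma; see~\cite{Cummings}]
Let $\gamma$ be regular and uncountable, let $\PP$ be $\gamma$-cc, and let $\QQ$ be
${<}\gamma$-closed. Then $\PP$ is $\gamma$-cc in $V^\QQ$, and $\QQ$ adds no sequences
of ordinals of length less than $\gamma$ over $V^\PP$.
\end{fact}

\begin{fact}[Laver~\cite{Laver}]
\label{fact:laver}
Let $\kappa$ be supercompact. There is $L\colon\kappa\to V_\kappa$ such that for every
$x$ and every large enough $\chi$, some $\chi$-supercompactness embedding $j$ with
critical point $\kappa$ has $j(L)(\kappa)=x$. There is also a $\kappa$-cc poset of size
$\kappa$ which makes the supercompactness of $\kappa$ indestructible by
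${<}\kappa$-directed closed forcing.
\end{fact}

As observed in~\cite{Habic}, the functions $\xi\mapsto L(\xi)(x\cap\xi)$, for
$x\subseteq\kappa$, then form a $\theta$-joint family of size $2^\kappa$.

\section{Separating joint Laver diamonds at every length}
\label{sec:lengths}

\begin{theorem}
\label{thm:main}
Assume GCH and let $\kappa$ be supercompact. Let $\theta,\lambda,\mu$ be cardinals with
$\kappa\leq\theta=\theta^{<\kappa}<\lambda\leq\mu$ and $\cf(\mu)>\kappa$. There is a forcing
extension, preserving all cardinals $\geq\kappa$, in which $2^\kappa=\mu$ and:
\begin{enumerate}
\item there is a family of $\mu$ functions, any fewer than $\lambda$ of which are
$\theta$-joint;
\item no family of $\lambda$ subsets of $\kappa$ is shattered;
\item $\kappa$ carries $2^{2^\kappa}$ normal measures.
\end{enumerate}
In particular, $\kappa$ is $\theta$-supercompact and $\JLD^\theta_{\kappa,<\lambda}$ holds,
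but $\JLD^\theta_{\kappa,\lambda}$ and even $\JLD^\kappa_{\kappa,\lambda}$ fail.
\end{theorem}

The value $\lambda=(2^\kappa)^+$ is attained whenever $\kappa$ is supercompact. So the
restrictions found in~\cite{Habic} are the only ones, provided that there is a Laver
function.

For the rest of the section, $W$ is the extension of the ground model by the
poset of Fact~\ref{fact:laver}. GCH holds in $W$ at and above $\kappa$.

\subsection{Regular lengths}

The plan is to add targets that no measure can compute. We set this up so as to
cover singular $\lambda$ as well. If $\lambda$ is regular, let $\Gamma=\{\lambda\}$.
Otherwise, let $\Gamma$ be a cofinal subset of $\lambda$ of order type $\cf(\lambda)$,
consisting of regular cardinals greater than $\theta$ and $\cf(\lambda)$.

\begin{lemma}
\label{lem:cohen}
Suppose that $N_0$ satisfies GCH at and above $\kappa$, and that $N$ is an
extension of $N_0$ by a $\kappa^+$-cc poset of size at most $\mu$. Let $\HH$ be the full
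support product $\prod_{\gamma\in\Gamma}\Add(\gamma,\gamma^+)$, computed in $N_0$, and
let $H\subseteq\HH$ be generic over $N$.
\begin{enumerate}
\item[(a)] $N[H]$ has the same cardinals as $N$, and $2^\mu=\mu^+$ in $N[H]$.
\item[(b)] Every sequence of elements of $N$ of length less than $\min\Gamma$ in
$N[H]$ lies in $N$. Every such sequence of length $\gamma\in\Gamma$ lies in
$N[H_{\leq\gamma}]$.
\item[(c)] Suppose that each measure on $\kappa$ in $N[H]$ lies in $N[H_{<\gamma}]$
for some $\gamma\in\Gamma$. Then no family of size $\lambda$ is shattered in $N[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\RR$ be the poset leading from $N_0$ to $N$. In $N_0$ we have
$|\HH_{<\gamma}|\leq\gamma$, so $\HH_{\leq\gamma}$ is $\gamma^+$-Knaster and
$\RR\times\HH_{\leq\gamma}$ is $\gamma^+$-cc. Also $\HH_{>\gamma}$ is ${\leq}\gamma$-closed and
$\HH$ is ${<}\min\Gamma$-closed. Easton's lemma gives (b). By Easton's theorem, $\HH$
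preserves cardinals and GCH at and above $\kappa$ over $N_0$. Since $\RR$ is still
$\kappa^+$-cc in $N_0[H]$, we get (a).

For (c), index the given family as $\seq{X_{\gamma,i}}{\gamma\in\Gamma,\,i<\gamma}$.
Each $X_{\gamma,i}$ is in $N$. By (b) and the chain condition, the block
$\seq{X_{\gamma,i}}{i<\gamma}$ lies in $N_\gamma=N[H_{<\gamma}][H_\gamma\rest\beta]$ for some
$\beta<\gamma^+$. Let $a_\gamma\subseteq\gamma$ be the Cohen set at coordinate $\beta$ of
$H_\gamma$, so that $a_\gamma\notin N_\gamma$. If the family were shattered, one measure
$U$ would satisfy $a_\gamma=\{i<\gamma:X_{\gamma,i}\in U\}$ for all $\gamma\in\Gamma$.
Choosing $\gamma$ with $U\in N[H_{<\gamma}]$ gives $a_\gamma\in N_\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for regular $\lambda$]
Let $g$ be generic over $W$ for $\Add(\kappa,\mu)$, and let $c$ be a Cohen real over
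$W[g]$. Put $N_0=W[c]$ and $N=W[g][c]$. In $N$ the cardinal $\kappa$ is supercompact and
$2^\kappa=\mu$, so there is a $\theta$-joint family of size $\mu$ and there are at least
$\mu^+$ measures on $\kappa$.

Force with $\HH$ as in Lemma~\ref{lem:cohen}. No sequences of length less than
$\lambda$ are added. This gives (1), and together with Lemma~\ref{lem:cohen}(a) it
gives (3). The models $N$ and $N_0$ have the same countable sequences of ordinals,
so $\HH$ is countably closed in $N$. By Fact~\ref{fact:gap}, applied over $W[g]$, all
measures on $\kappa$ in $N[H]$ lie in $N$. Now Lemma~\ref{lem:cohen}(c) gives (2).
\end{proof}

\subsection{A ground model for singular lengths}

When $\lambda$ is singular, $\HH$ adds new target sequences of length less than
$\lambda$, and we need new measures to guess them. We shall arrange that each new
measure sees only a bounded part of $H$. This requires some preparation. The
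coding poset in the next proof is a simple form of those of L\"ucke~\cite{Lucke}
and Asper\'o, Holy and L\"ucke~\cite{AHL}. The poset $\mathbb E$ is a variant of
localization forcing (see~\cite{BBFM}), modified so as to be directed closed.

\begin{lemma}
\label{lem:base}
There is an extension $V$ of $W$, by a ${<}\kappa$-directed closed $\kappa^+$-cc poset of
size $\mu$, in which $2^\kappa=\mu$ and the following hold.
\begin{enumerate}
\item[(a)] There is $f\colon\kappa\to\kappa$ such that $j(f)(\kappa)=\lambda$ for every elementary
$j\colon V\to M$ with critical point $\kappa$ and $\pow(\kappa)^M=\pow(\kappa)^V$.
\item[(b)] There are functions $S_\eta\colon\kappa\to V_\kappa$, for $\eta<\kappa^+$, with
$|S_\eta(\alpha)|\leq2^{|\alpha|}$, such that for every $F\colon\kappa\to V_\kappa$ there are
$\eta$ and a club $C\subseteq\kappa$ with $F(\alpha)\in S_\eta(\alpha)$ for all inaccessible
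$\alpha\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We force in three steps. The first is $\Add(\kappa,\mu)$. After it, fix a reflexive
wellorder $R$, of type $\lambda$, of a subset of $\pow(\kappa)$. For a pair $z=(x,y)$ of
sets of ordinals, write $z\rest\alpha=(x\cap\alpha,y\cap\alpha)$.

The second step codes $R$. A condition is a pair $(r,Z)$, where
$r=\seq{r_\alpha}{\alpha<\delta}$ for some $\delta<\kappa$, each
$r_\alpha\subseteq\pow(\alpha)^2$, and $Z\subseteq R$ has size less than $\kappa$. We let
$(r',Z')\leq(r,Z)$ if $r'\supseteq r$, $Z'\supseteq Z$, and $z\rest\alpha\in r'_\alpha$ for
all $z\in Z$ and $\alpha\in\dom r'\setminus\dom r$. Taking unions shows that this poset
is ${<}\kappa$-directed closed. Conditions with the same first coordinate are
compatible, so it is $\kappa^+$-cc. Let $r$ be the generic sequence. We claim that
after any further ${<}\kappa$-closed forcing,
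\[
R=\{z\in\pow(\kappa)^2: z\rest\alpha\in r_\alpha\text{ for all large enough }\alpha<\kappa\}.
\tag{$*$}
\]
The inclusion from left to right holds by density. Conversely, suppose that a
condition of the two-step iteration forces $\dot z\notin R$. Below it, build a
descending sequence $((r^n,Z^n),\dot e^n)$, for $n<\omega$, where the lengths $\delta_n$
of the $r^n$ increase and $\delta_0$ is as large as we like. Arrange that condition
$n+1$ decides $\dot z\rest\delta_n$ and forces
$\dot z\rest\delta_{n+1}\neq z\rest\delta_{n+1}$ for every $z\in Z^n$. Let
$\delta=\sup_n\delta_n$ and $Z=\bigcup_nZ^n$. Extend $\bigcup_nr^n$ by putting
$r_\delta=\{z\rest\delta:z\in Z\}$, and take a lower bound of the $\dot e^n$. The resulting
condition forces $\dot z\rest\delta\notin r_\delta$. This proves $(*)$.

Let $f(\alpha)$ be the order type of the relation on $\pow(\alpha)$ defined from
$r\rest\alpha$ as in $(*)$, if that relation is a wellorder of its field, and let
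$f(\alpha)=0$ otherwise. Since $j(r)\rest\kappa=r$, we get (a).

For the third step, define a poset $\mathbb E$. A condition is a triple
$(c,s,\mathcal F)$. Here $c$ is a closed bounded subset of $\kappa$; the function $s$
assigns to each inaccessible $\alpha\in c$ a set $s(\alpha)\in V_\kappa$ of size at most
$2^\alpha$; and $\mathcal F$ is a set of fewer than $\kappa$ functions $\kappa\to\kappa$. We call
$(c,s)$ the \emph{stem}. We let $(c',s',\mathcal F')\leq(c,s,\mathcal F)$ if $c'$ end-extends
$c$, $s'\supseteq s$, $\mathcal F'\supseteq\mathcal F$, and for all $\alpha\in c'\setminus c$:
\begin{itemize}
\item the map $F\mapsto F\rest\alpha$ is an injection of $\mathcal F$ into ${}^\alpha\alpha$;
\item if $\alpha$ is inaccessible, then $F(\alpha)\in s'(\alpha)$ for all $F\in\mathcal F$.
\end{itemize}
The first requirement holds for a club of $\alpha$, so the generic adds a club $C$
and a function $S$. Every ground model $F\colon\kappa\to\kappa$ satisfies
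$F(\alpha)\in S(\alpha)$ for all large enough inaccessible $\alpha\in C$.

Given a directed set of fewer than $\kappa$ conditions, let $(c,s,\mathcal F)$ be its
coordinatewise union. If $c$ is closed, this is a lower bound. Otherwise let
$\alpha=\sup c$. Any two members of $\mathcal F$ occur together in one condition of the
set, and that condition has extensions in the set with stems unbounded in $\alpha$.
Hence $F\mapsto F\rest\alpha$ injects $\mathcal F$ into ${}^\alpha\alpha$, and
$|\mathcal F|\leq2^{|\alpha|}$. We obtain a lower bound by adding $\alpha$ to $c$ and, if $\alpha$
is inaccessible, putting $s(\alpha)=\{F(\alpha):F\in\mathcal F\}$. So $\mathbb E$ is
${<}\kappa$-directed closed. For a descending $\omega$-sequence, the stem of this
lower bound depends only on the stems in the sequence, because $\alpha$ has
cofinality $\omega$.

The third step is the ${<}\kappa$-support iteration of $\mathbb E$ of length $\kappa^+$. It is
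${<}\kappa$-directed closed. Call a condition $p$ \emph{determined} if $p\rest\eta$
decides the stem of $p(\eta)$ for all $\eta\in\supp p$. Such conditions are dense: choose
a descending sequence $\seq{p_n}{n<\omega}$ in which $p_{n+1}\rest\eta$ decides the stem of
$p_n(\eta)$ for all $\eta\in\supp p_n$, and take the lower bound described above at each
coordinate. Conditions of $\mathbb E$ with the same stem are compatible, so a
$\Delta$-system argument applied to determined conditions gives the $\kappa^+$-cc. Every
$F\colon\kappa\to\kappa$ therefore appears at an intermediate stage. Using a bijection
between $\kappa$ and $V_\kappa$, we get (b). Since $\mu^\kappa=\mu$, counting nice names shows
that the whole forcing has a dense subset of size $\mu$ and forces $2^\kappa=\mu$.
\end{proof}

\subsection{Singular lengths}

\begin{proof}[Proof of Theorem~\ref{thm:main} for singular $\lambda$]
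Work in the model $V$ of Lemma~\ref{lem:base}, where $\kappa$ is supercompact, and fix $L$ as
in Fact~\ref{fact:laver}. Let $\PP$ be the following Easton support iteration of length
$\kappa$. Stage $0$ is $\Add(\omega,1)$. An inaccessible $\alpha$ is \emph{active} if
$L[\alpha]\subseteq V_\alpha$ and $L(\alpha)=(\delta,\dot\QQ,\dot b)$, where $\delta<f(\alpha)$,
$\dot\QQ$ is a $\PP_\alpha$-name for a ${<}\alpha$-closed poset on a subset of $\delta$, and
$\dot b$ is a $\PP_\alpha*\dot\QQ$-name. At an active stage we force with $\dot\QQ$, and the
other stages are trivial. Then $\PP\subseteq V_\kappa$ is $\kappa$-cc. If $\beta$ is the first
active stage above $\alpha$, the forcing after stage $\alpha$ is ${<}\beta$-closed. Let
$G\subseteq\PP$ be generic and put $N=V[G]$.

Let $A\subseteq\kappa$ code $\PP$ relative to an enumeration of $V_\kappa=W_\kappa$ in $W$, and put
$N_0=W[A][G]$. The model $W[A]$ is a generic extension of $W$ by a $\kappa^+$-cc complete
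Boolean algebra with $\kappa$ generators, which has size at most $\kappa^\kappa=\kappa^+$.
So $N_0$ satisfies GCH at and above $\kappa$. The quotient leading from $W[A]$ to $V$ is
$\kappa^+$-cc and of size at most $\mu$, and it remains so after forcing with $\PP$, since
$|\PP|=\kappa$. Thus Lemma~\ref{lem:cohen} applies. Our final model is $N[H]$.

A sequence of ordinals of length less than $\kappa$ in $N$ has a $\PP$-name of size less than
$\kappa$, and this name lies in $W$. So the sequence lies in $N_0$. It follows that $\HH$ and
all the $\HH_{\leq\gamma}$ are ${<}\kappa$-closed in $N$.

Fix distinct sets $x_i\subseteq\kappa$ in $V$, for $i<\mu$. If $\alpha$ is active and
$L(\alpha)=(\delta,\dot\QQ,\dot b)$, put
\[
\ell_i(\alpha)=\dot b^{G_{\alpha+1}}(x_i\cap\alpha)
\]
whenever this is defined. In all other cases put $\ell_i(\alpha)=\emptyset$.

To prove (1), let $I\subseteq\mu$ have size less than $\lambda$ in $N[H]$, and let
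$\seq{a_i}{i\in I}$ be targets in $H_{\theta^+}$. By Lemma~\ref{lem:cohen}(b), the function
$b\colon x_i\mapsto a_i$ lies in $N[H_{\leq\gamma}]$ for some $\gamma\in\Gamma$. Let $\dot\QQ$ name a
copy of $\HH_{\leq\gamma}$ on $\gamma^+$, let $h$ be the copy of $H_{\leq\gamma}$, and let $\dot b$
name $b$. Choose a $\chi$-supercompactness embedding $j\colon V\to M$, with $\chi\geq\mu^+$,
such that $j(L)(\kappa)=(\gamma^+,\dot\QQ,\dot b)$. Since $\gamma^+<\lambda=j(f)(\kappa)$, stage $\kappa$
of $j(\PP)$ is active. The next active stage is inaccessible in $M$, and hence is above
$2^{2^\kappa}=\mu^+$. As $M[G*h]$ is closed under $\mu^+$-sequences in $N[h]$, the rest
of $j(\PP)$ is ${\leq}\mu^+$-closed in $N[h]$. Force with it over $N[h]$ and lift $j$ to $N$.
Then $j(\ell_i)(\kappa)=b(x_i)=a_i$ for $i\in I$. Since $2^\theta\leq\mu^+$ in $N$, closure implies that
\[
\{X\in\pow(\pow_\kappa(\theta))^N: j[\theta]\in j(X)\}
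\]
belongs to $N[h]$. This set is a measure in $N[H]$, because $H$ adds no $\theta$-sequences,
and it contains every $S(\ell_i,a_i)$. This proves (1).

The same argument with trivial $\dot\QQ$ shows that the entire family
$\seq{\ell_i}{i<\mu}$ is $\theta$-joint in $N$. So $N$ has at least $\mu^+$ measures on $\kappa$.
They remain measures in $N[H]$, which gives (3).

For (2) we verify the hypothesis of Lemma~\ref{lem:cohen}(c). Let $U\in N[H]$ be a measure on
$\kappa$ with ultrapower embedding $j$. By Fact~\ref{fact:gap}, $j$ restricts to an
embedding $V\to M$ with $M\subseteq V$ whose restrictions to sets are in $V$. By
Lemma~\ref{lem:base}(a), $j(f)(\kappa)=\lambda$. So the stage $\kappa$ part $h$ of $j(G)$ is a
bounded subset of $\lambda$, possibly trivial.

The filter $j(G)$ is generic over $M[G*h]$ for the quotient $j(\PP)/(G*h)$. This quotient
is equivalent there to a ${<}\beta$-closed poset for some $\beta>(2^\kappa)^M$, while
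$j(S_\eta)(\kappa)$ has size at most $(2^\kappa)^M$ in $M$. So for each $\eta<\kappa^+$ we can choose
$q_\eta\in j(G)$ which decides in the quotient, for every antichain
$B\in j(S_\eta)(\kappa)$ of $j(\PP)$, whether the generic meets $B$. By
Lemma~\ref{lem:cohen}(b) there is $\gamma\in\Gamma$ such that both $h$ and
$\seq{q_\eta}{\eta<\kappa^+}$ lie in $N[H_{<\gamma}]$.

Every $X\subseteq\kappa$ in $N[H]$ lies in $N$. So it has the form
$\{\alpha:G\cap F(\alpha)\neq\emptyset\}$, where $F\in V$ is a sequence of antichains of $\PP$. By
the $\kappa$-cc, $F$ maps into $V_\kappa$. By Lemma~\ref{lem:base}(b),
$j(F)(\kappa)\in j(S_\eta)(\kappa)$ for some $\eta$. Therefore $X\in U$ if and only if some $q_\eta$
forces that the generic meets $j(F)(\kappa)$. The poset $j(\PP)$ and the map
$F\mapsto j(F)(\kappa)$ are in $V$, so this defines $U$ in $N[H_{<\gamma}]$.
\end{proof}

\subsection{Almost-joint sequences}

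Habi\v{c}~\cite[Section~3.2]{Habic} asked whether, for $\lambda\leq2^\kappa$, the principle
$\JLD^\theta_{\kappa,<\lambda}$ follows from $\JLD^\theta_{\kappa,\gamma}$ for all $\gamma<\lambda$. He
singled out the case of successor $\lambda$. The answer is yes when $\lambda\leq\theta^+$:
if $\ell$ is a Laver function, then any $\theta$ of the functions $\xi\mapsto\ell(\xi)(x\cap\xi)$
are $\theta$-joint. The implication can fail at the very next cardinal.

\begin{theorem}
\label{thm:almost}
Assume GCH and let $\kappa$ be supercompact. Suppose that
$\kappa\leq\theta=\theta^{<\kappa}<\gamma<\mu$, that $\gamma$ is regular, and that $\mu$ is a cardinal with
$\cf(\mu)>\kappa$. There is a forcing extension, preserving all cardinals $\geq\kappa$, in
which $2^\kappa=\mu$ and $\JLD^\theta_{\kappa,\gamma}$ holds, but $\JLD^\kappa_{\kappa,<\gamma^+}$ and
$\JLD^\theta_{\kappa,<\gamma^+}$ fail.
\end{theorem}

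\begin{proof}
Let $N_0=W[c]$ and $N=W[g][c]$ be as in the regular case of Theorem~\ref{thm:main}, and let
$\RR=\Add(\kappa,\mu)^W$. Let $\Sacks$ be Kanamori's $\gamma$-Sacks forcing~\cite{Kanamori} in
$N_0$. Its conditions are the perfect ${<}\gamma$-closed subtrees of ${}^{<\gamma}2$ in which
every limit of splitting nodes splits. It is ${<}\gamma$-closed, by taking intersections, and
it preserves cardinals over $N_0$. Let $s\in{}^\gamma2$ be generic over $N$. As before,
$N[s]$ has the same cardinals and the same sequences of length less than $\gamma$ as $N$,
and all its measures on $\kappa$ lie in $N$.

We work in $N_0$. A tree $T$ \emph{reduces} an $\RR\times\Sacks$-name for an element of $N$ if
$(1,T)$ forces it to be equal to some $\RR$-name. Such trees are dense, by the proof of
Easton's lemma, and by closure we can reduce fewer than $\gamma$ names at once.

We use the following form of fusion below a given $T$. For $u\in{}^{<\gamma}2$ we recursively
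choose $T_u\leq T_u^-$, and we let $t_u$ be the first splitting node of $T_u$. Here
$T^-_\emptyset=T$; the tree $T^-_{u^\frown i}$ is the restriction of $T_u$ to $t_u{}^\frown i$; and
for $u$ of limit length, $T_u^-=\bigcap_{v\subsetneq u}T_v$. In the limit case
$\bigcup_{v\subsetneq u}t_v$ is the first splitting node of $T_u^-$, and we require that it
still split in $T_u$. The downward closure $T^*$ of the nodes $t_u$ is then a condition.
Its splitting nodes are the $t_u$, and its restriction $T^*\rest t_u$ extends $T_u$.

We first prove $\JLD^\theta_{\kappa,\gamma}$. In $N$ fix a $\theta$-joint family $\langle\ell_t\rangle$
indexed by $({}^{<\gamma}2)^{N_0}$. We show that $\seq{\ell_{s\rest(\alpha+1)}}{\alpha<\gamma}$ is
$\theta$-joint in $N[s]$. Let $\seq{\dot a_\alpha}{\alpha<\gamma}$ name a sequence of targets. In
a fusion, choose $T_u$ so as to reduce $\dot a_\alpha$ for all $\alpha<|t_u|$. For $u$ of limit length,
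$T_u^-$ already does this. For other $u$, alternate $\omega$ times between reducing these
names and lengthening the stem, and intersect. If $t\in T^*$ has length $\alpha+1$ and $u$ is
shortest with $t\subseteq t_u$, then $T^*\rest t=T^*\rest t_u$ reduces $\dot a_\alpha$. By density,
there is a function $b\in N$ with values in $H_{\theta^+}$ such that
$b(s\rest(\alpha+1))=a_\alpha$ for all $\alpha$. A measure of $N$ containing all the sets
$S(\ell_t,b(t))$ is as required.

Now let $\seq{\dot X_\alpha}{\alpha<\gamma^+}$ name a sequence of subsets of $\kappa$. We find a
subfamily of size $\gamma$ that is not shattered. Do a fusion as follows. At $u$, if
possible, choose $T_u\leq T_u^-$ with the same first splitting node as $T^-_u$, such that $T_u$
reduces $\dot X_{\alpha_u}$ for some $\alpha_u$ different from all $\alpha_v$ with
$v\subsetneq u$. Otherwise put $T_u=T_u^-$ and leave $\alpha_u$ undefined. There are only
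$\gamma$ nodes $u$, so we can pick $\beta<\gamma^+$ different from every $\alpha_u$. Let
$S\leq T^*$ reduce $\dot X_\beta$. If $t_u$ splits in $S$, then $S\rest t_u$ and $\beta$ were a
possible choice at $u$, and so $\alpha_u$ is defined.

By density, the generic contains such an $S$. Evaluating the $\RR$-names gives a family
$\langle Y_u\rangle\in N$ such that $X_{\alpha_u}=Y_u$ whenever $t_u$ is a splitting node of $S$
on $s$. The indices $\alpha_u$ of these nodes are distinct, and there are $\gamma$ of them. If the
corresponding sets were shattered, some measure $U$ would satisfy
\[
Y_u\in U\iff s(|t_u|)=1
\]
for all these $u$. But $U\in N$, so we could compute $s$ in $N$ by following $S$ and
consulting $U$ at each splitting node. This is impossible. Since every subset of $\gamma^+$
of size $\gamma$ is bounded, there is no almost-joint sequence of length $\gamma^+$.
\end{proof}

\section{Measurable cardinals without Laver functions}
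\label{sec:none}

Habi\v{c}~\cite[Section~3.3]{Habic} asked whether $2^\lambda$ normal measures on $\kappa$ imply
$\JLD^\kappa_{\kappa,\lambda}$, for $\lambda\geq\kappa$. Theorem~\ref{thm:main} refutes this for
$\lambda>\kappa$. The case $\lambda=\kappa$ asks whether $2^\kappa$ measures give a Laver function.

\begin{theorem}
\label{thm:none}
Let $\kappa$ be measurable.
\begin{enumerate}
\item There is a forcing extension in which $\kappa$ carries exactly one normal measure.
\item There is a forcing extension in which $2^\kappa=\kappa^+$, the cardinal $\kappa$ carries
$2^{2^\kappa}=\kappa^{++}$ normal measures, and each $\ell\colon\kappa\to V_\kappa$ guesses at most
$\kappa$ subsets of $\kappa$.
\end{enumerate}
In neither extension does $\kappa$ have a Laver function.
\end{theorem}

The bound in (2) is best possible: by~\cite[Section~3.3]{Habic}, if there are at least $\kappa$
measures then any $\kappa$ subsets of $\kappa$ can be guessed by a single function.

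We shall attach a Suslin tree $T_U$ to each measure $U$, and then force so that the
extensions of $U$ correspond to the branches of $T_U$. Only one of the trees will be given
branches. Restoring a large cardinal property by adding a branch to a Suslin tree is an
idea of Kunen~\cite{Kunen}. Using nonstationary supports to control the extensions of a
measure is due to Friedman and Magidor~\cite{FM}, and we use products as in
Kaplan~\cite{Kaplan}.

By ${\leq}\kappa$-closed forcing, arrange that $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. Then add a
Cohen real, and call the resulting model $V$. All further forcing will be countably closed.
So by Fact~\ref{fact:gap}, every measure on $\kappa$ in a later model extends a measure of $V$.

\subsection{A diamond sequence for each measure}

The first step gives the measures diamond sequences on $\kappa^+$ that guess independently
of one another.

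\begin{lemma}
\label{lem:diamond}
There is a countably closed forcing extension $V_1$ of $V$, with the same cardinals
$\geq\kappa$ and the same values of $2^\kappa$ and $2^{\kappa^+}$, containing a sequence $\vec d$ of
functions $d_\alpha\colon\alpha^+\to H_{\alpha^+}$, for inaccessible $\alpha<\kappa$, such that:
\begin{enumerate}
\item[(a)] Every measure on $\kappa$ in $V$ generates a measure in $V_1$.
\item[(b)] In $V_1$, put $D_U=j_U(\vec d)(\kappa)$ for each measure $U$ on $\kappa$. Let
$U\neq U'$, let $A\colon\kappa^+\to H_{\kappa^+}$, and let $\Phi,\Phi'$ be functions definable over
$H_{\kappa^+}$ without parameters. Then for stationarily many $\delta<\kappa^+$ of cofinality $\kappa$
there is a bijection $\pi\colon\kappa\to\delta$ with
\[
D_U(\delta)=\Phi(A\rest\delta,\pi)\quad\text{and}\quad D_{U'}(\delta)=\Phi'(A\rest\delta,\pi).
\]
The same holds for a single measure $U$.
\end{enumerate}
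\end{lemma}

\begin{proof}
Let $\RR$ be the \emph{full support} iteration of length $\kappa$ which, at each inaccessible
$\alpha$, adds $d_\alpha\colon\alpha^+\to H_{\alpha^+}$ by initial segments. Stage $\alpha$ is
${\leq}\alpha$-closed. We have $\RR_\alpha\in V_\kappa$ for $\alpha<\kappa$, and $\RR\subseteq H_{\kappa^+}$ has
size $\kappa^+$. Let $G_0\subseteq\RR$ be generic and put $V_1=V[G_0]$.

A \emph{fusion sequence} is a descending sequence $\seq{p_\xi}{\xi<\kappa}$ with
$p_{\xi+1}\rest\xi=p_\xi\rest\xi$, in which we take coordinatewise unions at limit stages. This is
possible at a limit $\gamma$: the coordinates below $\gamma$ have stabilized, and the others are
${\leq}\gamma$-closed. The eventual values of the coordinates form a lower bound $q$ of the
whole sequence. Let $E\subseteq\RR$ be dense open, $p\in\RR$ and $\xi<\kappa$. By mixing names over
a maximal antichain of $\RR_\xi$, we find $p'\leq p$ with $p'\rest\xi=p\rest\xi$ such that the set of
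$r\in\RR_\xi$ with $r^\frown p'\rest[\xi,\kappa)\in E$ is dense below $p\rest\xi$. We then say that
$p'$ \emph{reduces $E$ to $\xi$}.

For (a), let $U\in V$ be a measure and let $h\colon\kappa\to V$ be a function in $V_1$. By fusion
and density, there is $q\in G_0$ such that for every $\alpha$ the set $B_\alpha$ of $r\in\RR_\alpha$ for
which $r^\frown q\rest[\alpha,\kappa)$ decides $\dot h(\alpha)$ is dense below $q\rest\alpha$. We have
$j_U(\RR)_\kappa=\RR$, and each $r\in\RR$ is represented by $\alpha\mapsto r\rest\alpha$. So
$j_U(\vec B)(\kappa)$ is dense below $q$, and it contains some $r\in G_0$. Then
$r\rest\alpha\in B_\alpha$ for $U$-almost all $\alpha$. Hence $h$ agrees with a function of $V$ on a
set in $U$. It follows that $U$ generates a measure in $V_1$, whose ultrapower embedding lifts
$j_U$. We denote this measure by $U$ as well. By Fact~\ref{fact:gap}, there are no other
measures in $V_1$. Note that $D_U$ extends $j_U(p)(\kappa)^{G_0}$ for every $p\in G_0$.

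Now let $p\in\RR$. Choose $N\prec H_\chi$ of size $\kappa$, closed under sequences of length less than
$\kappa$, and containing $p$ and all relevant objects. Then $V_\kappa\subseteq N$, and
$\delta=N\cap\kappa^+$ is an ordinal of cofinality $\kappa$. Fix a bijection $\pi\colon\kappa\to\delta$, and list the
dense open subsets of $\RR$ in $N$ as $\seq{E_\xi}{\xi<\kappa}$. For $\zeta<\kappa^+$ let $f_\zeta$ be a
canonical function, so that $f_\zeta(\alpha)<\alpha^+$ and $j_U(f_\zeta)(\kappa)=\zeta$ for every measure
$U$. Build a fusion sequence of elements of $N$ below $p$ such that:
\begin{itemize}
\item $p_{\xi+1}\rest(\xi+1)=p_\xi\rest(\xi+1)$, and $p_{\xi+1}$ reduces $E_\xi$ to $\xi+1$;
\item for inaccessible $\alpha>\xi$, the sequence $p_{\xi+1}(\alpha)$ is forced to have length at least
$f_{\pi(\xi)}(\alpha)$.
\end{itemize}
Let $q$ be its lower bound. Then $q$ forces that $G_0\cap N$ meets every $E_\xi$. So it forces
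$N[G_0]\cap\kappa^+=\delta$, and it forces $\delta$ into every club of $\kappa^+$ with a name in $N$. Moreover,
if $\dot a\in N$ names a subset of $\kappa^+\times\kappa$, then $q$ forces $\dot a\cap(\delta\times\kappa)$ to equal
the name
\[
\{(\check z,r): z\in\delta\times\kappa,\ r\in\RR\cap N,\ r\Vdash\check z\in\dot a\}\in H_{\kappa^+}.
\]
It follows that $\kappa^+$ is preserved and that every subset of $\kappa$ in $V_1$ has a name in
$H_{\kappa^+}^V$. So $2^\kappa=\kappa^+$ in $V_1$, and $M_U[G_0]$ contains $H_{\kappa^+}^{V_1}$, where $M_U$ is the
ultrapower of $V$. The remaining preservation claims hold because $|\RR|=\kappa^+$.

For (b), take $N$ to contain $U$, $U'$, a name for a given club, and a name for a subset of
$\kappa^+\times\kappa$ whose $\zeta$th row codes $A(\zeta)$. We obtain a name $\dot x\in H_{\kappa^+}$ which $q$
forces to code $(A\rest\delta,\pi)$. For inaccessible $\alpha$ we have
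$q(\alpha)=\bigcup_{\xi<\alpha}p_\xi(\alpha)$, and so $q$ forces
\[
j_U(q)(\kappa)=\bigcup_{\xi<\kappa}j_U(p_\xi)(\kappa).
\]
Each term of this union has a name in $N$, so it has length less than $\delta$. The term with
index $\xi+1$ has length at least $\pi(\xi)$. So the union has length exactly $\delta$. The same is
true for $U'$.

Choose $X\in U\setminus U'$, and let $\langle\dot x_\alpha\rangle$ and $\langle\dot x'_\alpha\rangle$ represent $\dot x$
modulo $U$ and $U'$ respectively. Define $q'\leq q$ by appending one entry to each $q(\alpha)$. For
$\alpha\in X$, this entry is the value of $\Phi$, computed in $H_{\alpha^+}$, at the pair coded by
$\dot x_\alpha$. For $\alpha\notin X$ we use $\Phi'$ and $\dot x'_\alpha$ instead. If the value is undefined we append
$\emptyset$. By \L o\'s's theorem, $q'$ forces both equations in (b). For a single measure,
take $X=\kappa$.
\end{proof}

\subsection{Suslin trees}

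We work in $V_1$. For inaccessible $\alpha$, a \emph{good tree} on $\alpha^+$ is a subtree of
${}^{<\alpha^+}2$ of height $\alpha^+$, with levels of size at most $\alpha$, which is closed under
unions of chains of length less than $\alpha$, and in which each node has two immediate
successors and has extensions on all higher levels. We call a good tree, or the cone above one
of its nodes, \emph{Suslin} if each of its dense open subsets contains one of its levels. A
Suslin tree has no cofinal branch, because the complement of such a branch is dense and open.

The next definition is a variant of Jensen's construction of a Suslin tree from
$\diamondsuit$. We identify a branch with its union. A good tree $T$ is \emph{guided by}
$d\colon\alpha^+\to H_{\alpha^+}$ if, whenever $\cf(\delta)=\alpha$ and $d(\delta)$ is a pair
$(\mathcal B,\mathcal O)$, level $\delta$ of $T$ consists of:
\begin{itemize}
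\item those members of $\mathcal B$ that are cofinal branches through $T\rest\delta$; and
\item for each $s\in T\rest\delta$, one cofinal branch through $s$, which meets $\mathcal O$ if $s$ has an
extension in $\mathcal O\cap(T\rest\delta)$.
\end{itemize}
Such a tree can be built level by level. The closure of the tree provides the required
branches, and $\alpha^{<\alpha}=\alpha$ bounds the size of the levels.

For each inaccessible $\alpha<\kappa$, fix a good tree $T_\alpha$ guided by $d_\alpha$. For a measure $U$ put
$T_U=j_U(\vec T)(\kappa)$. Since the ultrapower contains $H_{\kappa^+}$, this is a good tree on $\kappa^+$
guided by $D_U$. Fix a measure $U_0$ and write $T=T_{U_0}$.

Let $\tau$ be $1$ or $\kappa^{++}$. The conditions of $\KK_\tau$ are the functions $k$ from a nonempty
subset of $\tau$ of size at most $\kappa$ into a single level of $T$. We let $k'\leq k$ if
$\dom k'\supseteq\dom k$ and $k'(i)\supseteq k(i)$ for all $i\in\dom k$. This poset adds $\tau$ distinct
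cofinal branches through $T$. It is ${<}\kappa$-closed, by taking coordinatewise unions, and it is
$\kappa^{++}$-cc by a $\Delta$-system argument.

\begin{lemma}
\label{lem:trees}
Let $K\subseteq\KK_\tau$ be generic over $V_1$.
\begin{enumerate}
\item[(a)] $K$ adds no $\kappa$-sequences of ordinals.
\item[(b)] For every measure $U\neq U_0$, the tree $T_U$ is Suslin in $V_1[K]$.
\item[(c)] If $\tau=1$ and $t\in T$ is not on the generic branch, then the cone above $t$ is Suslin
in $V_1[K]$.
\end{enumerate}
In particular, $T$ is Suslin in $V_1$.
\end{lemma}

\begin{proof}
We treat the three parts together. Fix $k\in\KK_\tau$ and dense open sets $E_\zeta$ for
$\zeta<\kappa$. In case (b), let $T'=T_U$. In case (c), let $T'$ be the cone above $t$, where we may
assume that $k(0)$ is incompatible with $t$. In these two cases, let $\dot O$ name a dense open
subset of $T'$. In case (a), ignore $T'$ and $\dot O$. We shall find $k^*\leq k$ which lies in every
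$E_\zeta$ and forces that $\dot O$ contains a level of $T'$.

Let $\bar\KK$ be the intersection of $\KK_\tau$ with an elementary submodel of size $\kappa^+$ that is
closed under $\kappa$-sequences and contains these objects and all of $H_{\kappa^+}$. After renaming
indices, we may assume that $\bar\KK\subseteq H_{\kappa^+}$. Let $A\colon\kappa^+\to H_{\kappa^+}$ list the
following, with tags to tell them apart: the condition $k$; the elements of $\bar\KK$; the nodes of
$T'$; the pairs $(\zeta,k')$ with $k'\in E_\zeta\cap\bar\KK$; and the pairs $(k',s)\in\bar\KK\times T'$ with
$k'\Vdash s\in\dot O$. Let $\KK^\delta$ be the set of conditions listed in $A\rest\delta$.

Since $\kappa^{<\kappa}=\kappa$, there is a club whose members $\delta$ of cofinality $\kappa$ have the following
properties. The set $\KK^\delta$ contains $k$, consists of conditions of height less than $\delta$,
and is closed under unions of descending sequences of length less than $\kappa$. The nodes listed in
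$A\rest\delta$ are those of $T'\rest\delta$, and $A\rest\delta$ lists exactly the relevant pairs concerning
$\KK^\delta$ and $T'\rest\delta$. Finally, each of these sets is dense in $\KK^\delta$:
\begin{itemize}
\item $E_\zeta\cap\KK^\delta$, for $\zeta<\kappa$;
\item the set of conditions of height at least $\zeta$, for $\zeta<\delta$;
\item the set of conditions forcing some particular $s'\supseteq s$ from $T'\rest\delta$ into $\dot O$,
for $s\in T'\rest\delta$.
\end{itemize}
A bijection $\pi\colon\kappa\to\delta$ arranges these dense sets canonically in a sequence of length $\kappa$.
Define a descending sequence $\seq{k_\xi}{\xi<\kappa}$ below $k$ which meets them in turn, taking the first
suitable condition listed by $A$ at successor steps and the union at limit steps. Put
\[
k^*(i)=\bigcup_{\xi:\,i\in\dom k_\xi}k_\xi(i),\qquad
\mathcal B=\operatorname{ran}k^*,\qquad
\mathcal O=\{s\in T'\rest\delta:\exists\xi\ \,k_\xi\Vdash s\in\dot O\}.
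\]
Then $\mathcal B$ is a set of cofinal branches through $T\rest\delta$, and $\mathcal O$ is dense in $T'\rest\delta$.
Both are definable over $H_{\kappa^+}$ from $A\rest\delta$ and $\pi$, uniformly in $\delta$.

By Lemma~\ref{lem:diamond}(b) we can choose $\delta$ and $\pi$ so that
\begin{itemize}
\item in case (a), $D_{U_0}(\delta)=(\mathcal B,\emptyset)$;
\item in case (b), $D_{U_0}(\delta)=(\mathcal B,\emptyset)$ and $D_U(\delta)=(\emptyset,\mathcal O)$;
\item in case (c), $D_{U_0}(\delta)=(\mathcal B,\mathcal O)$.
\end{itemize}
In every case $\mathcal B$ is contained in level $\delta$ of $T$. So $k^*$ is a condition, it extends every
$k_\xi$, and it lies in every $E_\zeta$. In case (b), each node on level $\delta$ of $T'$ extends a member of
$\mathcal O$. The same is true in case (c). There the only member of $\mathcal B$ does not pass through $t$,
and any other branch through $t$ was chosen for a node comparable with $t$, which has an extension
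in $\mathcal O$. So $k^*$ forces that $\dot O$ contains level $\delta$ of $T'$.

By (c), the cones above $\langle0\rangle$ and $\langle1\rangle$ are each Suslin in some extension of $V_1$ with
the same $\kappa^+$. Hence both are Suslin in $V_1$, and so is $T$.
\end{proof}

\subsection{Normal measures as branches}

Let $I$ be the set of inaccessible cardinals below $\kappa$ in $V_1$. Let $\PP$ be the set of
$p\in\prod_{\alpha\in I}T_\alpha$ whose support $\{\alpha:p(\alpha)\neq\emptyset\}$ is nonstationary in every
inaccessible $\beta\leq\kappa$, ordered coordinatewise. This poset is countably closed, has size
$\kappa^+$, and is the same in $V_1$ and $V_1[K]$. For $\alpha<\kappa$ it factors as
$\PP_{\leq\alpha}\times\PP_{>\alpha}$. The second factor is ${\leq}|\PP_{\leq\alpha}|$-closed, since it is closed
up to the next inaccessible.

The following lemma holds in both $V_1$ and $V_1[K]$. Its first part is the fusion lemma
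of~\cite{FM,Kaplan}, relativized to an elementary submodel.

\begin{lemma}
\label{lem:fusion}
Let $N\prec H_\chi$ have size $\kappa$ and be closed under sequences of length less than $\kappa$. Suppose
that $\PP\in N$ and $p\in\PP\cap N$.
\begin{enumerate}
\item[(a)] For each $\alpha<\kappa$, let $E_\alpha\subseteq\PP_{>\alpha}$ be open, with $E_\alpha\cap N$ dense in
$\PP_{>\alpha}\cap N$. Then there is $q\leq p$ such that $q\rest(\alpha,\kappa)\in E_\alpha$ for club many $\alpha$.
\item[(b)] $\PP$ preserves $\kappa^+$ and $2^\kappa=\kappa^+$.
\item[(c)] If $T'$ is a good tree on $\kappa^+$, or a cone in one, and $T'$ is Suslin, then $T'$ remains
Suslin after forcing with $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We build a descending sequence of conditions $p_\xi\in N$ with $p_0=p$, clubs $C_\xi$ disjoint from
$\supp p_\xi$, and an increasing continuous sequence of ordinals $\alpha_\xi$. When $\xi$ is not a limit,
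choose $\alpha_\xi\in\bigcap_{\zeta\leq\xi}C_\zeta$. Let $p_{\xi+1}$ agree with $p_\xi$ up to and including $\alpha_\xi$,
with $p_{\xi+1}\rest(\alpha_\xi,\kappa)\in E_{\alpha_\xi}$.

At a limit $\xi\leq\kappa$ take coordinatewise unions. The coordinates below $\alpha_\xi$ have stabilized. If
$\xi<\kappa$, then the coordinate $\alpha_\xi$ is trivial, because $\alpha_\xi\in C_\zeta$ for all $\zeta<\xi$, and the
coordinates above $\alpha_\xi$ are sufficiently closed. The support is nonstationary in each
inaccessible $\beta$: for $\beta<\alpha_\xi$ it has stabilized; for $\beta=\alpha_\xi$ it avoids the club
$\{\alpha_\zeta:\zeta<\xi\}$; and for $\beta>\alpha_\xi$ it is a union of fewer than $\beta$ nonstationary sets.
For $\xi<\kappa$ the union lies in $N$ by closure. Let $q=p_\kappa$.

(b) Let $\dot h\in N$ name a function from $\kappa$ to the ordinals. Let $E_\alpha$ consist of those $q'$ such
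that, for each $\xi\leq\alpha$, the set of $r\in\PP_{\leq\alpha}$ for which $r\cup q'$ decides $\dot h(\xi)$ is
dense. The set $E_\alpha$ is dense by closure, and it belongs to $N$. The condition $q$ given by (a)
confines the range of $\dot h$ to a set of size $\kappa$. If $\dot h$ is two-valued, then $q$ forces it to equal a
name in $H_{\kappa^+}$.

(c) Let $\dot O\in N$ name a dense open subset of $T'$, where $T'\in N$, and put $\delta=N\cap\kappa^+$. For $t\in T'$
let $E^t_\alpha$ consist of those $q'\in\PP_{>\alpha}$ such that $r\cup q'\Vdash t\in\dot O$ for densely many
$r\in\PP_{\leq\alpha}$. Fix $q'\in\PP_{>\alpha}\cap N$. The set of $t$ such that $q'$ has an extension in $E_\alpha^t$ is
open and belongs to $N$. It is also dense, as one sees by running through $\PP_{\leq\alpha}$ and using the
closure of both $\PP_{>\alpha}$ and $T'$. So it contains a level below $\delta$, and all nodes of that level are
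in $N$. It follows that $E^t_\alpha\cap N$ is dense in $\PP_{>\alpha}\cap N$ for every $t$ on level $\delta$.

List level $\delta$ as $\seq{t_\xi}{\xi<\kappa}$, and apply (a) to $E_\alpha=\bigcap_{\xi<\alpha}E_\alpha^{t_\xi}$. These sets
satisfy the hypothesis by the closure of $N$ and $\PP_{>\alpha}$. The resulting $q$ forces every $t_\xi$
into $\dot O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Let $G\subseteq\PP$ be generic over $V_1[K]$, and put $V^*=V_1[K][G]$. In this model $2^\kappa=\kappa^+$ and
$2^{\kappa^+}=\kappa^{++}$. Let $b_\alpha$ be the branch through $T_\alpha$ added by $G$. For a measure $U\in V_1$
and $t\in T_U$, choose a function $u_t\in V_1$ representing $t$ modulo $U$, and put
\[
X_t^U=\{\alpha\in I: u_t(\alpha)\in b_\alpha\}.
\]
Modulo $U$, these sets decrease along chains of $T_U$ and are disjoint for incompatible nodes. We write
$X_t$ for $X_t^{U_0}$. If $Y\in U_0$, then $Y\cap X_t$ is unbounded in $\kappa$: given $p\in\PP$, we can choose
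a large $\alpha\in Y\cap I$ outside its support, with $u_t(\alpha)\in T_\alpha$, and set $p(\alpha)=u_t(\alpha)$. So for
each cofinal branch $b\in V^*$ through $T$, the sets $Y\cap X_t$ with $Y\in U_0$ and $t\in b$ generate a
proper filter $F_b$. It contains all final segments of $\kappa$, and distinct branches give distinct filters.

\begin{claim}
For every regressive $h\colon\kappa\to\kappa$ in $V^*$ there is $\delta<\kappa^+$ such that, for each $t$ on level $\delta$ of
$T$, the function $h$ is constant on $Y\cap X_t$ for some $Y\in U_0$.
\end{claim}

Apply Lemma~\ref{lem:fusion}(a) in $V_1[K]$, as in the proof of part (b) of that lemma. By density there is $q\in G$
such that, for club many $\alpha$, the set $B_\alpha$ of $r\in\PP_{\leq\alpha}$ for which $r\cup q\rest(\alpha,\kappa)$
decides $\dot h(\alpha)$ is dense and open. Let $h_\alpha(r)<\alpha$ be the value decided. The sequences $\vec B$ and
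$\vec h$ belong to $V_1$, by Lemma~\ref{lem:trees}(a). Let $j$ be the ultrapower embedding of $V_1$ by $U_0$. Then
$B=j(\vec B)(\kappa)\in V_1$ is a dense open subset of $\PP\times T$, and $j(\vec h)(\kappa)$ maps $B$ into $\kappa$.

The set $\{t\in T:\exists p\in G\ (p,t)\in B\}$ is dense and open, and it lies in $V_1[G]$. By
Lemmas~\ref{lem:trees} and~\ref{lem:fusion}(c), $T$ is Suslin in $V_1[G]$. So this set contains some level
$\delta$. Given $t$ on that level, choose $p\in G$ with $(p,t)\in B$, and let $\xi=j(\vec h)(\kappa)(p,t)$. By \L o\'s's
theorem there is $Y\in U_0$ such that, for all $\alpha\in Y$, the pair $(p\rest\alpha,u_t(\alpha))$ is in $B_\alpha$ and
$h_\alpha$ sends it to $\xi$. For $\alpha\in Y\cap X_t$ this pair is in $G_{\leq\alpha}$, and so $h(\alpha)=\xi$. This proves
the claim.

By the claim, every regressive function is constant on a set in $F_b$. So each $F_b$ is a normal measure in $V^*$.

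Conversely, let $U^*$ be a measure on $\kappa$ in $V^*$. By Fact~\ref{fact:gap} and Lemma~\ref{lem:diamond}(a), it
extends a measure $U$ of $V_1$. The set
\[
b=\{t\in T_U: X^U_t\in U^*\}
\]
is a downward closed chain. We check that it meets every level $\zeta<\kappa^+$. In $V_1$, enumerate level $f_\zeta(\alpha)$
of $T_\alpha$ as $\seq{e(\alpha,i)}{i<\alpha}$, where $f_\zeta$ is a canonical function. The least $i$ with
$e(\alpha,i)\in b_\alpha$ is a regressive function of $\alpha$, so it has a constant value $i$ on a set in $U^*$. The node
represented by $\alpha\mapsto e(\alpha,i)$ is on level $\zeta$ and belongs to $b$.

Thus $T_U$ has a cofinal branch in $V^*$. By Lemmas~\ref{lem:trees}(b) and~\ref{lem:fusion}(c), this forces $U=U_0$. Then
$F_b\subseteq U^*$, and so $U^*=F_b$. We have shown that the measures on $\kappa$ in $V^*$ correspond bijectively
to the cofinal branches through $T$.

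Suppose that $\tau=1$. The cone above any node off the generic branch is Suslin in $V^*$, by
Lemmas~\ref{lem:trees}(c) and~\ref{lem:fusion}(c). So $T$ has exactly one cofinal branch, and $\kappa$ has exactly one
measure. This proves (1).

Suppose that $\tau=\kappa^{++}$. Then $\kappa$ has $\kappa^{++}$ measures. Given $\ell\colon\kappa\to V_\kappa$, apply the claim to the
characteristic functions of the $\kappa$ many sets $\{\alpha:\xi\in\ell(\alpha)\}$, for $\xi<\kappa$. Let $\delta<\kappa^+$ bound all
the resulting levels. If $j$ is an embedding with derived measure $F_b$, then
\[
j(\ell)(\kappa)\cap\kappa=\{\xi<\kappa:\{\alpha:\xi\in\ell(\alpha)\}\in F_b\},
\]
and this set depends only on the node of $b$ on level $\delta$. That level has at most $\kappa$ nodes, which proves (2).
\end{proof}

Kaplan~\cite{Kaplan} shows that for any nonzero cardinal $\tau\leq\kappa^+$ one can force so that each ground model measure on
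$\kappa$ has exactly $\tau$ extensions and there are no other measures. Applying this after Theorem~\ref{thm:none}(1)
shows that any measurable cardinal can be forced to carry exactly $\tau$ normal measures.

Theorems~\ref{thm:main} and~\ref{thm:none} determine all possible values of the first failure of joint Laver
diamonds at a measurable cardinal. For $\theta>\kappa$ they leave only the value $1$. This is Question~55
of~\cite{HamkinsDiamond}, which we have not been able to settle.

\begin{question}
\label{q:theta}
If $\kappa<\theta$ and $\kappa$ is $\theta$-supercompact, is there a forcing extension in which $\kappa$ is still
$\theta$-supercompact but has no $\theta$-supercompactness Laver function?
\end{question}

\end{document}
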